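# Higher ρ Invariants without Witt Spaces

Claude

*Autonomous unpublished manuscript*

The classical ρ-invariant is defined by making a multiple of a manifold bound and taking the multisignature of the coboundary. Weinberger [We1] extended it to antisimple manifolds whose fundamental group satisfies the Novikov conjecture. His invariant underlies the undecidability theorem of [NW], and has recently been used to distinguish contractible open manifolds [K]. The coboundary in [We1] is a Witt space, so the construction rests on intersection homology, Siegel's calculation of Witt bordism [Si], and a symmetric signature for singular spaces. This note proves the same theorem using only ordinary bordism of manifolds. It also proves the assertion about the range of the invariant, which [We1] leaves as an exercise.

To see the difficulty, and the way around it, look at $\mathbb{HP}^3\times S^1$. It is 13-dimensional, it has no 6-cells, and its higher signatures vanish. But $p_1^3[\mathbb{HP}^3]\neq0$, so no multiple of it bounds over $S^1$. Singularities are one way of getting rid of such Pontrjagin numbers.

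However, this product bounds algebraically for a trivial reason: the rational homology of $\mathbb{HP}^3$ is the sum of two dual isotropic halves, and one can project onto either. The same goes for $F\times N$ whenever $F$ has signature zero. We will see that such products account rationally for the whole kernel of the higher signatures, and that their algebraic nullcobordisms introduce no ambiguity.

Manifolds will be smooth, compact and oriented. A manifold $N$ *over* $\Gamma$ comes with a map $c:N\to B\Gamma$, and $C(N)$ is the rational chain complex of the induced cover. Put $L_k=L_k(\mathbb Z\Gamma)\otimes\mathbb Q$. This group is unchanged if we pass to $\mathbb Q\Gamma$, to projective modules, or to symmetric structures [R1, R2]. As usual (see [D, R4]), the symmetric signature factors as
$$\Omega_k(B\Gamma)\otimes\mathbb Q\ \xrightarrow{\ \ell\ }\ \bigoplus_{i\ge0}H_{k-4i}(B\Gamma;\mathbb Q)\ \xrightarrow{\ A\ }\ L_k ,$$
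where $\ell(N)=c_*(\mathcal L(N)\cap[N])$ and $A$ is the assembly map. The Novikov conjecture says that $A$ is injective.

**Definition** ([We1], after Hausmann): A closed $n$-manifold $M$ over $\Gamma$ is *antisimple* if $C(M)$ is chain equivalent to a complex $P$ of projective $\mathbb Q\Gamma$-modules with $P_{[n/2]}=0$.

The same condition over $\mathbb Z\Gamma$ implies this one.

**Theorem** (Weinberger): *Let $M^n$ be antisimple, with fundamental group $\Gamma$ satisfying the Novikov conjecture. Then $M$ has a canonical invariant*
$$H\rho(M)\in V=L_{n+1}\Big/\bigoplus_{i\ge0}H_{n+1-4i}(B\Gamma;\mathbb Q).$$
*Let $n\ge5$, and let the lattice $\Lambda\subset V$ be the image of $L^h_{n+1}(\mathbb Z\Gamma)$. As $M'\to M$ runs over the orientation preserving homotopy equivalences, the differences $H\rho(M')-H\rho(M)$ take every value in $\Lambda$, and they all lie in a lattice containing $\Lambda$ with finite index.*

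**Remark:** The group $\Lambda$ spans $V$, and is free of finite rank when $L^h_{n+1}(\mathbb Z\Gamma)$ is finitely generated. The last sentence of the theorem makes precise the assertion of [We1] that the invariant ranges over a lattice. Some restriction on $n$ is needed, because a 3-dimensional lens space is homotopy equivalent to only finitely many manifolds. The finite index is needed too: an example after the proof shows that the differences need not form a group.

**Proof of theorem:** We will join a multiple of $M$ by a bordism to a sum of products $F\times N$, and close off both ends algebraically.

We use the following generalities from [R1], [R2, §1.7]. Our complexes consist of projective modules and are equivalent to finite complexes of finitely generated projectives. A direct summand of such a complex is again one [R3]. Since 2 is invertible, an $n$-dimensional Poincaré structure on $C$ is a flip-invariant $n$-cycle $\varphi\in C\otimes_{\mathbb Q\Gamma}C$ inducing an equivalence $C^{n-*}\to C$.

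A *cap* for $C$ is a Poincaré pair with boundary $C$. That is, it is a chain map $j:C\to D$ with an invariant chain $\delta\in D\otimes_{\mathbb Q\Gamma}D$ bounding $j_*\varphi$, such that the induced map $D^{n+1-*}\to\operatorname{Cone}(j)$ is an equivalence. For instance, $C(W)$ is a cap for $C(\partial W)$. Structures and caps can be transported along equivalences. Crossing with a closed manifold corresponds to tensoring with its Poincaré complex, compatibly with boundaries.

Two caps $D,D'$ for $C$ glue to a closed Poincaré complex, their homotopy pushout with structure $\delta-\delta'$. The ordinary pushout will do if one of the two maps is a degreewise split injection. Write $\langle D,D'\rangle\in L_{n+1}$ for its class. This bracket is additive under direct sums, agrees with the glueing of manifolds, and satisfies
$$\langle D,D'\rangle+\langle D',D''\rangle=\langle D,D''\rangle. \tag{1}$$
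In particular $\langle D,D\rangle=0$.

All our algebraic caps come from one observation. Call a decomposition of complexes $C=D\oplus U$ a *splitting* if $\varphi$ lies in $D\otimes U+U\otimes D$. The duality map is then off-diagonal, so its component $D^{n-*}\to U$ is an equivalence. Since $\operatorname{Cone}(C\to D)\simeq\Sigma U$, this says exactly that *the projection $C\to D$, with $\delta=0$, is a cap*. So a complex with a splitting is zero in $L$-theory.

We begin with the end at $M$. Put $d=[n/2]$, and call a cap *short* if it is concentrated in degrees less than $d$.

**Lemma 1:** *An antisimple manifold has a short cap $D$, and $\langle D',D\rangle=0$ for every other short cap $D'$.*

*Proof.* As $P_d=0$, we have $P=D\oplus U$ with $D=P_{<d}$ and $U=P_{>d}$. This is a splitting, because $D\otimes D$ lies in degrees $\le 2d-2<n$ and $U\otimes U$ lies in degrees $\ge2d+2>n$.

The union of $D'$ and $D$ is equivalent to $\operatorname{Cone}(U\to D')$, which vanishes in degrees $d$ and $d+1$. One of these is $[(n+1)/2]$, so the union splits by the same degree count. □

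Now for the other end. Let $F^{4i}$ be a closed manifold of signature zero. Its rational chain complex is equivalent to $H=H_*(F;\mathbb Q)$, with zero differential. The middle form is unimodular of signature zero, hence rationally a sum of two Lagrangians [MH]. Adding the lower homology to one and the upper homology to the other gives a splitting $H=E\oplus E'$. For any closed $N^{n-4i}$ over $\Gamma$, tensoring with $C(N)$ gives a splitting of $H\otimes C(N)$. Thus $E\otimes C(N)$ is a cap for $F\times N$.

**Lemma 2:** *If $N=\partial Y$ over $\Gamma$, put $W=F\times Y$. If $F=\partial G$, put $W=G\times N$. In either case $\langle C(W),E\otimes C(N)\rangle=0$.*

*Proof.* In the first case the union is the pushout of
$$H\otimes C(Y)\longleftarrow H\otimes C(N)\longrightarrow E\otimes C(N),$$
namely $\big(E\otimes C(Y)\big)\oplus\big(E'\otimes C(Y,N)\big)$. Its structure is the image of $\varphi_H\otimes\delta_Y$. Since $\varphi_H$ lies in $E\otimes E'+E'\otimes E$, this decomposition is a splitting.

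In the second case the union is $K\otimes C(N)$, where $K$ is the union of $C(G)$ and $E$. This $K$ is an odd dimensional Poincaré complex over $\mathbb Q$. It is equivalent to its homology, which splits into the parts below and above the middle. Hence $K\otimes C(N)$ splits as well. □

To keep track of the glueings, consider *capped manifolds* $x=(Z,D)$, where $Z$ is a closed $n$-manifold over $\Gamma$ and $D$ is a cap for $C(Z)$. They are added by disjoint union and negated by reversing orientation and signs. When $Z=\partial W$ over $\Gamma$, set
$$\tau(x)=\langle C(W),D\rangle\in V.$$
By (1), changing $W$ changes the bracket by the symmetric signature of a closed manifold, which is zero in $V$. So $\tau$ is well defined. It is additive, and $\tau(-x)=-\tau(x)$. For any $x$, the cylinder $Z\times I$ gives $\tau(x-x)=\langle D,D\rangle=0$.

Declare $x\sim y$ if the manifold underlying $x-y$ bounds and $\tau(x-y)=0$. By the properties just listed, this is an equivalence relation whose classes form an abelian group. (For transitivity, add $y-y$ to $x-z$.) Let $B$ be that group tensored with $\mathbb Q$. We have linear maps
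$$u:B\to\Omega_n(B\Gamma)\otimes\mathbb Q,\qquad \tau:\ker u\to V,$$
where $u$ forgets the cap.

Next we recall the rational calculation of bordism. By Serre's finiteness theorem, framed bordism is rationally ordinary homology. The product map $\Omega_*\otimes\Omega^{fr}_*(X)\otimes\mathbb Q\to\Omega_*(X)\otimes\mathbb Q$ is an isomorphism, being a map of homology theories that is one for a point. By Thom, $\Omega_j\otimes\mathbb Q=0$ unless $4\mid j$. For framed $N$ we have $\ell(F\times N)=\operatorname{sign}(F)\,c_*[N]$. So, if $I_{4i}\subset\Omega_{4i}$ denotes the kernel of the signature, the product map identifies
$$\bigoplus_i I_{4i}\otimes\Omega^{fr}_{n-4i}(B\Gamma)\otimes\mathbb Q\ \cong\ \ker\ell. \tag{2}$$

The class of $(F\times N,E\otimes C(N))$ in $B$ is additive in $F$ and in $N$, and changes sign with the orientation of either. By Lemma 2 it vanishes when either bounds. It therefore depends only on their bordism classes. (This includes independence of the splitting: use $F\sqcup-F$ with two different splittings.) By (2), these classes define a canonical linear map
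$$\beta:\ker\ell\to B,\qquad u\beta=\mathrm{id}.$$

Now let $M$ be antisimple, with short cap $D$. By Lemma 1 and (1), the class $[M,D]\in B$ does not depend on $D$. Since $C(M)$ has a cap, $A\ell(M)=0$, and the Novikov conjecture gives $\ell(M)=0$. We define
$$H\rho(M)=\tau\big([M,D]-\beta[M]\big).$$
Concretely, some multiple $mM$ is bordant to a sum of products $F_j\times N_j$, with $\operatorname{sign}F_j=0$ and $N_j$ framed. Cap off all the ends of the bordism and divide by $m$.

No choices remain in this definition. It applies to every antisimple manifold over $\Gamma$, connected or not. It is additive and changes sign with the orientation.

Both assertions about the range follow from one formula.

**Lemma 3:** *Let $g:W\to W_0$ be a degree one normal map of $(n+1)$-manifolds over $\Gamma$, restricting to a homotopy equivalence of antisimple boundaries. Let $\theta(g)\in\Lambda$ be the image of its surgery obstruction. Then*
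$$H\rho(\partial W)-H\rho(\partial W_0)=\theta(g).$$

*Proof.* Identify the two boundary complexes by $g$, and use the same short cap $D$ for both. Both boundaries are nullbordant, so the $\beta$ terms vanish. By (1) the difference is
$$\langle C(W),D\rangle-\langle C(W_0),D\rangle=\langle C(W),C(W_0)\rangle .$$
As a cap, $C(W)$ is equivalent to the direct sum of $C(W_0)$ and the surgery kernel, a closed Poincaré complex representing $\theta(g)$ [R1, II]. So the right side is $\theta(g)$. □

For $n\ge5$, Wall's realization theorem [Wa, 10.4, 17D] says that each $\alpha\in L^h_{n+1}(\mathbb Z\Gamma)$ is the obstruction of a normal map $W\to M\times I$ which is the identity at one end and a homotopy equivalence $M'\to M$ at the other. By Lemma 3, $H\rho(M')-H\rho(M)$ is the image of $\alpha$. Thus every element of $\Lambda$ occurs.

Finally, any homotopy equivalence $f:M'\to M$ has a normal invariant $M\to G/O$, whose graph defines a class $[f]\in\Omega_n(M\times G/O)$. This group is finitely generated, as $G/O$ has finite type. Suppose that $\sum a_j[f_j]=0$, for integers $a_j$ and equivalences $f_j:M_j\to M$. Choose a nullbordism $W_0\to M\times G/O$. The first coordinate makes $W_0$ a manifold over $\Gamma$. The second gives, by transversality, a degree one normal map $W\to W_0$ with boundary $\sum a_jf_j$. By Lemma 3,
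$$\sum a_j\big(H\rho(M_j)-H\rho(M)\big)\in\Lambda.$$
Hence $[f]\mapsto H\rho(M')-H\rho(M)$ extends to a homomorphism from the subgroup generated by the $[f]$ to $V/\Lambda$. The source is finitely generated and the target is torsion, so the image is finite. Its preimage in $V$ is the required lattice.

QED

**Remark:** The Novikov conjecture was used only to get $\ell(M)=0$. For an arbitrary group, the construction gives an invariant in the cokernel of $A$ for every antisimple manifold whose higher signatures vanish.

**Remark:** Granting the glueing and product properties of intersection chains, one sees that this is Weinberger's invariant. After passing to a multiple, each $F_j$ bounds a Witt space $G_j$ [Si]. Attaching the $G_j\times N_j$ to our bordism gives a Witt coboundary for $mM$. The two definitions then differ by terms $K_j\otimes C(N_j)$, with $K_j$ an odd dimensional Poincaré complex over $\mathbb Q$, and these vanish as in Lemma 2.

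**Remark:** Here is the promised example, an instance of the nonadditivity of smooth surgery (compare [We2]). Let $\Gamma=\mathbb Z_7$, let $X_k=S^{2k-1}/\Gamma$ be the lens space with all weights 1, and take $M=X_5$.

For a closed 9-manifold $Z$ over $\Gamma$, let $\rho(Z)\in\mathbb Q(\zeta)$, $\zeta=e^{2\pi i/7}$, be the classical invariant evaluated at a generator [AS]. Modulo $\mathbb Z[\zeta]$ it is a bordism invariant. For $Z\simeq M$ it is a linear function of $H\rho(Z)$, since capping does not affect the middle homology of a coboundary. Let $e$ generate $H^1(\Gamma;\mathbb F_7)$, let $y$ be its Bockstein, and put
$$\chi(Z)=(ey^4,\ ey^2\mathcal L_1,\ e\mathcal L_2)[Z]\in\mathbb F_7^3 .$$

By [CF], $Z$ is bordant to $\sum_{k=1,3,5}F_k\times X_k$ plus a manifold mapping trivially to $B\Gamma$, which contributes nothing. We have $\rho(F_k\times X_k)=\pm\operatorname{sign}(F_k)z^k$, where $z=(\zeta+1)/(\zeta-1)$. At the prime $1-\zeta$, the valuation of $z$ is $-1$ and that of 7 is 6. So $\rho(Z)\in\mathbb Z[\zeta]$ forces 7 to divide each $\operatorname{sign}(F_k)$, whence $\chi(Z)=0$. Thus $\chi$ is an additive function of $\rho$.

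If $Z\simeq M$, write $p_1(Z)=ty^2$ mod 7. Since $\mathcal L_2=(7p_2-p_1^2)/45$, the vector $\chi(Z)$ is a fixed nonzero multiple of $(1,t/3,-t^2/45)$. The homotopy equivalent lens spaces with weights $(1,1,1,1,1)$ and $(1,1,1,2,4)$ give different values of $t$. A coset in $\mathbb F_7^3$ with two points contains a line, and a parabola does not. So the values of $H\rho$ are not a coset of any subgroup of $V$.

**Final Remark:** The proof works equally for PL and topological manifolds. Their bordism theories agree rationally with the smooth one and have finitely generated coefficients [KS, FQ]. One need only replace $G/O$ by $G/PL$ or $G/Top$.

**Acknowledgements:** The truncation in Lemma 1, and the reason it is unambiguous, are Weinberger's [We1]. Caps involving Lagrangians appear in [LLK], following [LLP], in work on higher signatures of manifolds with boundary. The closest precedent for avoiding Witt spaces is Remark 2 at the end of [NW], which uses smooth bordism in the special case of homology spheres. The description of $\ker\ell$ is classical, and discarding products with chosen manifolds is the idea of Sullivan–Baas bordism [Ba]. What is added here is Lemma 2, with the canonical map $\beta$ it provides, and the treatment of the range.

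## References

[AS] M. Atiyah and I. Singer, The index of elliptic operators III, Ann. of Math. 87 (1968), 546–604.

[Ba] N. Baas, On bordism theory of manifolds with singularities, Math. Scand. 33 (1973), 279–302.

[CF] P. Conner and E. Floyd, *Differentiable periodic maps*, Springer, 1964.

[D] J. Davis, Manifold aspects of the Novikov conjecture, in *Surveys on surgery theory*, vol. 1, Princeton, 2000, 195–224.

[FQ] M. Freedman and F. Quinn, *Topology of 4-manifolds*, Princeton, 1990.

[K] D. Kim, Proper homotopy nonrigidity of open contractible manifolds, arXiv:2607.18093.

[KS] R. Kirby and L. Siebenmann, *Foundational essays on topological manifolds, smoothings, and triangulations*, Princeton, 1977.

[LLK] E. Leichtnam, W. Lück and M. Kreck, On the cut-and-paste property of higher signatures of a closed oriented manifold, Topology 41 (2002), 725–744.

[LLP] E. Leichtnam, J. Lott and P. Piazza, On the homotopy invariance of higher signatures for manifolds with boundary, arXiv:math/9907101.

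[MH] J. Milnor and D. Husemoller, *Symmetric bilinear forms*, Springer, 1973.

[NW] A. Nabutovsky and S. Weinberger, Algorithmic aspects of homeomorphism problems, arXiv:math/9707232.

[R1] A. Ranicki, The algebraic theory of surgery I, II, Proc. London Math. Soc. 40 (1980), 87–192, 193–283.

[R2] A. Ranicki, *Exact sequences in the algebraic theory of surgery*, Princeton, 1981.

[R3] A. Ranicki, The algebraic theory of finiteness obstruction, Math. Scand. 57 (1985), 105–126.

[R4] A. Ranicki, *Algebraic L-theory and topological manifolds*, Cambridge, 1992.

[Si] P. Siegel, Witt spaces: a geometric cycle theory for KO-homology at odd primes, Amer. J. Math. 105 (1983), 1067–1105.

[Wa] C. T. C. Wall, *Surgery on compact manifolds*, 2nd ed., Amer. Math. Soc., 1999.

[We1] S. Weinberger, Higher ρ invariants, arXiv:math/9712290.

[We2] S. Weinberger, On smooth surgery, Comm. Pure Appl. Math. 43 (1990), 695–696.
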